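\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bolda}{{\boldsymbol a}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\darg}{darg}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
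\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\newtheorem{example}[thm]{\bf Example}

\begin{document}

\title[$L$-values and iterated integrals of Siegel units]{$L$-values of elliptic curves and iterated integrals of Siegel units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F67; Secondary 11G16, 11M32, 17B56, 19F27}
\keywords{Regulators; modular units; multiple Eisenstein values; elliptic curves; graph complexes}

\begin{abstract}
Let $E$ be an elliptic curve over $\Q$ and let $n\ge3$. We prove that $L(E,n)/(2\pi i)^{n-1}$ is a rational linear combination of $n$-fold iterated integrals of Eisenstein series of weight $2$ and level $N$, where $N$ is any multiple of the conductor larger than $2^{n-3}$. Apart from this lower bound on the level, this confirms an expectation of Brunault and Zudilin, who treated $n=3$. The result extends to all newforms of weight $2$. The proof compares two cocycles on a Lie algebra of trees by means of a graph complex.
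\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to express the value $L(E,n)$ of an elliptic curve $E/\Q$, for every integer $n\ge3$, through $n$-fold iterated integrals of modular units.

By a theorem of Beilinson \cite{Bei86}, this value is a regulator on the group $K_{2n-2}$ of a modular curve. Beilinson's classes are products of two Eisenstein classes, and their regulators are double integrals of Eisenstein series of weight $n$; compare \cite{Bro17,Wan20}. Only for $n=2$ are they visibly made of modular units. For $n=3$, Brunault \cite{Bru20} built classes in $K_4$ out of Siegel units. Brunault and Zudilin \cite{BZ23} evaluated the Goncharov regulator of these classes, first as a combination of triple iterated integrals of Eisenstein series of weight $2$, and then as an $L$-value. This led them to hope that, for all $n$, the value $L(E,n)$ is a rational combination of multiple Eisenstein values (MEVs) of length $n$, with weights $2$ and with level equal to the conductor of $E$. They also asked for identities between multiple modular values in which the length falls by at least $2$. We know of no general result in this direction for any $n\ge4$.

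We treat all $n$ at once, and do not look for explicit polylogarithmic cocycles. Section~\ref{sec mev} collects what we need about iterated integrals of Siegel units. In Section~\ref{sec trees} we introduce a Lie algebra $\fg$ of trees, which comes from the fundamental group of an elliptic curve minus its $N$-torsion and carries an action of $\SL_2$. Beilinson's classes correspond to certain $2$-cocycles on $\fg$. The heart of the paper is Sections~\ref{sec cut} and~\ref{sec cocycle}, where we show that these cocycles are cohomologous to cocycles on the largest quotient of $\fg$ with trivial action of $\SL_2$. The reason is that the obstruction is computed by the complex of forests in a connected graph, and this complex has cohomology in one degree only. In Sections~\ref{sec monodromy} and~\ref{sec reg} we attach a regulator form on the modular curve to every invariant cocycle. On the quotient just mentioned, only Eisenstein series of weight $2$ survive. The $L$-value is extracted in Section~\ref{sec L}.

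To state the results, fix $N\ge4$ and put $A=(\frac1N\Z/\Z)^2$, $e(z)=e^{2\pi iz}$ and $\zeta_N=e(1/N)$. For $\bolda\in A\setminus\{0\}$ let $g_\bolda$ be the Siegel unit, so that $\dlog g_\bolda=2\pi iE^{(2)}_\bolda(\tau)\,d\tau$ with an Eisenstein series $E^{(2)}_\bolda$ of weight $2$ on $\Gamma(N)$. As in \cite[Section~3]{BZ23}, consider the regularised iterated integrals along the imaginary axis
\[
\Lambda(\bolda_1,\dots,\bolda_m)=\int_0^{\infty}\dlog g_{\bolda_1}\cdots\dlog g_{\bolda_m}.
\]
Let $\cZ_m=\cZ_m(N)\subset\C$ be their $\Q$-span, with $\cZ_0=\Q$.

\begin{thm}\label{thm main}
Let $n\ge3$, let $E$ be an elliptic curve over $\Q$, and let $N>2^{n-3}$ be a multiple of its conductor. Then
\[
L(E,n)\in(2\pi i)^{n-1}\cZ_n(N).
\]
More generally, let $f$ be a newform of weight $2$ with coefficient field $K_f$, and let $N>2^{n-3}$ be a multiple of its level. Then $L(f,n)/(2\pi i)^{n-1}$ lies in $K_f(\zeta_N)\cdot\cZ_n(N)$, and in $K_f\cdot\cZ_n(N)$ if $f$ has trivial character.
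\end{thm}

Conductors are at least $11$. Hence the level can be taken equal to the conductor for every $E$ when $n\le6$, and for all but finitely many $E$ when $n$ is arbitrary. For the remaining curves we have to raise the level, and in this respect we fall short of the expectation of \cite{BZ23}.

Theorem~\ref{thm main} comes from a statement about all periods of Beilinson's regulator. For a basis $(\lambda,\mu)$ of the $\Z/N\Z$-module $A$, put
\begin{equation}\label{eq def cB}
\cB_{\lambda,\mu}=\sum_M\frac{M^*\vartheta}{(\det M)^n},\qquad
\vartheta=\frac1\pi\re\bigl((1-w/\bar w)^{n-1}\bigr)\darg w.
\end{equation}
Here $M$ runs over the rational $2\times2$ matrices whose rows are congruent to $\lambda$ and $\mu$ modulo $\Z^2$, and it acts by the homography $w=M\tau$. We shall see that $\cB_{\lambda,\mu}$ is a closed $1$-form on $Y(N)=\Gamma(N)\backslash\h$. It is the usual antisymmetrised product of a real analytic and a holomorphic Eisenstein series, written out term by term.

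\begin{thm}\label{thm periods}
Let $n\ge3$, $N\ge4$ and $N>2^{n-3}$. The periods of $\cB_{\lambda,\mu}$ along closed loops in $Y(N)$ lie in $(2\pi i)^{n-1}\Q(\zeta_N)\cdot\cZ_n$. The periods of $\sum_{c\in(\Z/N\Z)^\times}\cB_{c\lambda,c\mu}$ lie in $(2\pi i)^{n-1}\cZ_n$.
\end{thm}

These periods are also MEVs of length $2$, so we obtain identities in which the length drops by $n-2$; see Remark~\ref{rem drop}. To control the constants at the cusps we prove the following result.

\begin{thm}\label{thm cyclo}
Let $N\ge4$. Every regularised iterated integral from $0$ to $1$ of $m$ forms taken among $dw/w$ and the $dw/(w-\zeta_N^j)$ belongs to $\cZ_m$. In particular, so does every cyclotomic multiple zeta value of level $N$ and weight $m$.
\end{thm}

In level one, and with Eisenstein series of higher weight, a counterpart of Theorem~\ref{thm cyclo} is due to Saad \cite{Saa20}.

Several of our tools are borrowed. The description of derivations by trees goes back to Drinfeld \cite{Dri91} and Kontsevich \cite{Kon93}, and the passage from invariant cochains to graphs is Kontsevich's. The connection in Section~\ref{sec monodromy} is a form of the elliptic KZB connection \cite{CEE09,LR07}. Its level $N$ version and its cyclotomic degeneration were studied by Calaque and Gonzalez \cite{CG20} and by Hopper \cite{Hop21}; we rederive what we need from a Lax pair of Krichever's type \cite{Kri80}. The single-valued function built from it follows Brown \cite{Bro20}, and is close to Goncharov's Hodge correlators \cite{Gon19}. The main new ingredients are Proposition~\ref{pro cut} and Theorem~\ref{thm descent}.

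\section{Iterated integrals of Siegel units}\label{sec mev}

\subsection{Moving between cusps}

Write $q^r=e(r\tau)$. The \emph{regularised value} of a finite sum $\Phi(\tau)=\sum_jh_j(q^{1/N})\tau^j$, with $h_j$ holomorphic at $0$, is $h_0(0)$. This is multiplicative, and it agrees with the regularisation of \cite[Section~2]{BZ23}. The regularised value of $\Phi$ \emph{at} $\gamma\in\SL_2(\Z)$ is that of $\Phi\circ\gamma$.

By the shuffle relations, $\cZ_m\cZ_{m'}\subset\cZ_{m+m'}$. Each $\cZ_m$ is stable under complex conjugation, which changes $(a_1,a_2)$ into $(a_1,-a_2)$. The evaluation of the single values $\Lambda(\bolda)$ in \cite[Section~3]{BZ23} shows that $\cZ_1$ contains $2\pi i$ and the numbers $\log(1-\zeta_N^j)$ with $0<j<N$, hence also $\log N$.

\begin{lem}\label{lem cusps}
Let $W=\bigoplus_{m\ge0}W_m$ be a finite-dimensional graded $\Q$-vector space, and let the $e_\bolda$ be endomorphisms of degree $1$. Let $\Phi\colon\h\to W\otimes\C$ satisfy
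\[
d\Phi=\Bigl(\sum_\bolda e_\bolda\dlog g_\bolda\Bigr)\Phi.
\]
If the regularised value of $\Phi$ at one element of $\SL_2(\Z)$ lies in $\bigoplus_mW_m\otimes\cZ_m$, then so does its regularised value at every element.
\end{lem}

\begin{proof}
Since $\gamma^*\dlog g_\bolda=\dlog g_{\bolda\gamma}$, the function $\Phi\circ\gamma$ satisfies an equation of the same kind. So it is enough to pass from the identity to the generators $\tau\mapsto\tau\pm1$ and $\tau\mapsto-1/\tau$. In the first case the regularised value is multiplied by $\exp(\pm2\pi i\sum_\bolda\operatorname{ord}_q(g_\bolda)e_\bolda)$. In the second it is multiplied by $\sum(-1)^m\Lambda(\bolda_1,\dots,\bolda_m)e_{\bolda_1}\cdots e_{\bolda_m}$.
\end{proof}

\subsection{Cyclotomic multiple zeta values}

For $P\in A\setminus\{0\}$ put $\wp_P=\wp(P_1\tau+P_2;\tau)$. With $E_2=1-24q-\cdots$, we have the classical expansion
\begin{equation}\label{eq wp q}
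\frac{\wp_P}{(2\pi i)^2}=\frac{E_2}{12}+\sum_{r\equiv P_1\bmod1}\frac{q^re(P_2)}{(1-q^re(P_2))^2}.
\end{equation}
Comparing it with the expansion of $E^{(2)}_\bolda$ gives
\begin{equation}\label{eq wp E}
\frac{\wp_P}{(2\pi i)^2}=-\sum_{\bolda\ne0}e\bigl(N(P_2a_1-P_1a_2)\bigr)E^{(2)}_\bolda.
\end{equation}
By a \emph{ratio} we mean a quotient of two non-zero differences $\wp_P-\wp_{P'}$. A ratio is a root of unity times a product of powers of Siegel units \cite[Chapter~2, \S6]{KL81}. In particular, all regularised values of its logarithm lie in $\cZ_1$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm cyclo}}]
Let $\Sigma_0$ consist of the $N$ points $(1/N,j/N)$ and the point $(2/N,1/N)$. They have order $N$ and are distinct up to sign. Let $\Sigma\subset\Sigma_0$ have at least two elements. A \emph{hyperlogarithm} of weight $m$ for $\Sigma$ is an iterated integral of $m$ forms $dw/(w-\wp_P)$, $P\in\Sigma$, along a path which varies continuously with $\tau$ and has its ends among $\infty$ and these $\wp_P$. It is regularised with the local parameters $(w-\wp_P)/\Delta$ and $\Delta/w$, where $\Delta$ is a difference of two of these $\wp_P$.

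The differential of a hyperlogarithm of weight $m$ is a sum of hyperlogarithms of weight $m-1$ multiplied by logarithmic differentials of ratios \cite[Section~2]{Gon01}. Call $\Sigma$ \emph{good} if, for all $m$, its hyperlogarithms of weight $m$ have their regularised values in $\cZ_m$. By Lemma~\ref{lem cusps}, this may be tested at any one $\gamma\in\SL_2(\Z)$. We show that every $\Sigma$ is good.

Among three points of $\Sigma_0$, two have the form $(1/N,j/N)$ and so generate different subgroups. Hence we can name the three points $P,P',P''$ so that $P',P''\notin\langle P\rangle$. Choose $\gamma$ such that $P\gamma$ has first coordinate $0$. Precisely the points of $\langle P\rangle$ have this property. By \eqref{eq wp q}, at this cusp the values of $\wp$ at the points outside $\langle P\rangle$ are within $O(|q|^{1/N})$ of a common limit, while the values at the points of $\langle P\rangle$ stay away from that limit.

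In particular the ratio $h=(\wp_{P'}-\wp_{P''})/(\wp_P-\wp_{P''})$ is not constant, and $1-h$ is a ratio as well. A path homotopic to $]0,1[$ therefore lifts through $h$ to a path in $\h$ between two cusps. Pull back by $h$ the solution of $d\Phi=(e_0\dlog w+e_1\dlog(1-w))\Phi$ which is asymptotic to $w^{e_0}$ at $0$. Its regularised values at the two cusps are $\exp(c_0e_0)$ and $\exp(c_1e_1)\Phi_{\mathrm{KZ}}$, where $c_0,c_1\in\cZ_1$ and $\Phi_{\mathrm{KZ}}$ is Drinfeld's associator. By Lemma~\ref{lem cusps}, the multiple zeta values of weight $m$ lie in $\cZ_m$. So $\Sigma$ is good when $|\Sigma|=2$, since its hyperlogarithms are then homogeneous polynomials in $\pi i$ and multiple zeta values.

Let $|\Sigma|\ge3$. Choose $P,P',P''$ in $\Sigma$ and $\gamma$ as above, and put
\[
\Sigma'=\Sigma\setminus\langle P\rangle,\qquad\Sigma''=(\Sigma\cap\langle P\rangle)\cup\{P'\}.
\]
Both sets have at least two and fewer than $|\Sigma|$ elements, so they are good by induction. Near the cusp, cut the path of integration along the circle of radius $|q|^{1/2N}$ centred at the pole indexed by $P'$. Outside the circle, move all poles indexed by $\Sigma'$ to the centre. Inside the circle, discard the forms whose poles lie outside. The resulting errors are exponentially small in $\im\tau$. By composition of paths, a hyperlogarithm for $\Sigma$ is thus, up to such an error, a homogeneous polynomial in hyperlogarithms for $\Sigma'$ and $\Sigma''$ and in logarithms of ratios. Hence $\Sigma$ is good.

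Finally, \eqref{eq wp q} shows that as $\tau\to i\infty$ the configuration $(\wp_P)_{P\in\Sigma_0}$ converges, after an affine change of coordinate, to $\{0\}\cup\{\zeta_N^j\}$. So the integrals in the theorem are regularised values of hyperlogarithms for $\Sigma_0$.
\end{proof}

\section{A Lie algebra of trees}\label{sec trees}

\subsection{Trees and charges}

Let $H$ be a $\Q$-vector space with a symplectic form $\omega$ and a symplectic basis $(x_i,y_i)$. Let $\fL$ be the free complex Lie algebra on $H$ and on symbols $t_\lambda$ with $\lambda\in A\setminus\{0\}$. Put
\[
t_0=\sum_i[x_i,y_i],\qquad t=\sum_{\lambda\in A}t_\lambda.
\]
We give \emph{weight} $\frac12$ to $H$ and weight $1$ to the $t_\lambda$, and we complete all Lie algebras with respect to the weight. We give \emph{charge} $0$ to $H$ and charge $\lambda$ to $t_\lambda$, and write $u_\lambda$ for the component of charge $\lambda$ of $u$. Thus the character group $\hat A$ acts on $\fL$.

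The elements of $H$ and the $\epsilon(t)$, $\epsilon\in\hat A$, generate a rational form $\fL_\Q$. It consists of the elements with coefficients in $\Q(\zeta_N)$ which are fixed by the simultaneous substitutions $\zeta_N\mapsto\zeta_N^c$ and $t_\lambda\mapsto t_{c\lambda}$, for $c\in(\Z/N\Z)^\times$. All constructions below inherit this rational structure, and complex conjugation refers to it. In particular $\bar t_\lambda=t_{-\lambda}$.

Let $\langle\,\cdot\,,\cdot\,\rangle$ be the universal invariant symmetric bilinear form on $\fL$. Its values are spanned by trivalent trees with legs labelled by generators, subject to the antisymmetry and Jacobi relations. The weight of a tree is the total weight of its legs minus $1$. Let $\mathcal T$ be the space spanned by the trees of positive weight and total charge $0$. An edge or leg is \emph{neutral} if the legs on one side of it have total charge $0$, and \emph{charged} otherwise. A vertex is neutral if all its edges are.

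\begin{definition}
Let $\fg(H)$ be the quotient of $\mathcal T$ by the span of the trees having a neutral vertex.
\end{definition}

Trees without charged legs vanish in $\fg(H)$, and all other trees have at least two charged legs.

\subsection{Trees as derivations}

For $F\in\mathcal T$ and a generator $v$, let $F_v\in\fL$ be the sum of the Lie monomials obtained by taking a leg labelled $v$ as the root. The map $F\mapsto(F_v)$ identifies the space of trees with the space of families satisfying $\sum_v[F_v,v]=0$; see \cite{Dri91,Kon93}.

Let $\fd$ be the Lie algebra of those derivations of $\fL$ of positive weight which kill $t$ and whose class modulo inner derivations is $\hat A$-invariant. Each $\partial\in\fd$ is uniquely of the form $D-\ad u$, where $D$ preserves the charge and $u_0=0$.

\begin{pro}\label{pro bracket}
The space $\fg(H)$ is a Lie algebra for the bracket $[F,G]=[F,G]_0+[F,G]_1$, where
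\begin{align*}
[F,G]_0&=-\sum_{\lambda,\,\mu,\,\lambda+\mu\ne0}\bigl\langle[F_{t_\lambda},G_{t_\mu}],t_{\lambda+\mu}\bigr\rangle,\\
[F,G]_1&=\sum_i\bigl(\langle F_{x_i},G_{y_i}\rangle-\langle F_{y_i},G_{x_i}\rangle\bigr).
\end{align*}
There is a surjective $\Sp(H)$-equivariant homomorphism $\fd\to\fg(H)$, defined over $\Q$, which sends $D-\ad u$ to the class of any $F\in\mathcal T$ with $\sum_{\lambda\ne0}F_{t_\lambda}=u$.
\end{pro}

\begin{proof}
The derivation $D-\ad u$ kills $t$ if and only if $Dt_\lambda=[u,t]_\lambda$ for all $\lambda$. For $\lambda\ne0$ this defines $Dt_\lambda$. For $\lambda=0$ it is the relation $\sum_v[F_v,v]=0$ for the family
\[
F_{x_i}=Dy_i,\qquad F_{y_i}=-Dx_i,\qquad F_{t_\lambda}=u_{-\lambda}.
\]
We obtain a bijection $F\mapsto\partial_F=D_F-\ad u_F$ from $\mathcal T$ to $\fd$. The operation $F\mapsto\sum_{\lambda\ne0}\langle F_{t_\lambda},t_\lambda\rangle$ multiplies a tree by its number of charged legs. Hence $u_F$ determines the class of $F$ in $\fg(H)$.

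Consider the element
\[
\{F,G\}=\sum_v\langle G_v,D_Fv\rangle=[F,G]_1-\sum_{\lambda,\mu\ne0}\bigl\langle[F_{t_\lambda},G_{t_\mu}],t_{\lambda+\mu}\bigr\rangle
\]
of $\mathcal T$, which is antisymmetric in $F$ and $G$. Fix $\nu\ne0$, and denote by a dot the derivation which sends $t_\nu$ to a new generator $s$ and kills the other generators. Then $\dot F=\langle F_{t_\nu},s\rangle$. Moreover $\sum_v\langle\dot G_v,D_Fv\rangle=\langle D_FG_{t_\nu},s\rangle$, because both sides are the same sum over pairs of distinct legs of $G$. Differentiating $\{F,G\}$ in $G$, in $F$ and in the displayed $t_{\lambda+\mu}$, we get
\[
\{F,G\}_{t_\nu}=\bigl(D_Fu_G-D_Gu_F-[u_F,u_G]\bigr)_{-\nu}.
\]
On the other hand,
\[
[\partial_F,\partial_G]=[D_F,D_G]-\ad\bigl(D_Fu_G-D_Gu_F-[u_F,u_G]\bigr).
\]
So $[\partial_F,\partial_G]$ and $\{F,G\}$ have the same class in $\fg(H)$. A neutral vertex of $F$ remains neutral in each term of $\{F,G\}$, so the kernel of $\fd\to\fg(H)$ is an ideal. Finally, the terms with $\lambda+\mu=0$ contain a neutral vertex $[x_i,y_i]$ and can be dropped.
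\end{proof}

The formulas show that $\fg(H)$ is functorial for symplectic embeddings. The \emph{content} of a tuple of trees is the multiset of the charges of all their charged legs. Its \emph{depth} is the number of charged legs minus the number of trees. The weight is then the depth plus half the number of neutral legs. The bracket $[\,,]_0$ preserves the depth. The bracket $[\,,]_1$ glues two neutral legs into a neutral edge; it preserves the content and raises the depth by $1$.

\section{Cutting trees along neutral edges}\label{sec cut}

In this section the charges are real numbers. Let $X$ be a finite set with $|X|\ge3$, and let $\nu\colon X\to\R$ have sum $0$. Let $\Lie(X)$ be the space of trivalent trees whose legs are labelled bijectively by $X$. Its dimension is $(|X|-2)!$. If $\nu\ne0$, let $Q(X)$ be its quotient by the trees having a neutral internal edge. If $\nu=0$, put $Q(X)=\Lie(X)$.

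A \emph{skeleton} is a tree with set of legs $X$ and with vertices of any valence at least $3$, in which all internal edges are neutral and no two neutral vertices are adjacent. The set $X_v$ of edges and legs at a vertex $v$ inherits charges of sum $0$. We choose linear sections $Q(X_v)\to\Lie(X_v)$.

\begin{pro}\label{pro cut}
Gluing along the edges of the skeleta $\sigma$ gives an isomorphism
\[
\bigoplus_\sigma\bigotimes_{v\in\sigma}Q(X_v)\longrightarrow\Lie(X).
\]
The skeleta with a neutral vertex account exactly for the span of the trees with a neutral vertex.
\end{pro}

\subsection{Stable words}

Take one leg as the root and let $Y$ be the set of the others. Then $\Lie(X)$ is the multilinear part of the free Lie algebra on $Y$. Choose a small generic perturbation $\tilde\nu$ of $\nu|_Y$. We require that the slopes $\tilde\nu(Y')/|Y'|$ of the non-empty subsets $Y'\subset Y$ are pairwise distinct, and that every strict inequality between the numbers $\nu(Y')/|Y'|$ persists.

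A \emph{word} is a sequence of disjoint non-empty subsets of $Y$, its \emph{blocks}. We draw it as a polygonal path, with a step $(|Y'|,\tilde\nu(Y'))$ for each block $Y'$. A word is \emph{stable} if all interior vertices of the path lie above the chord joining its ends. It is \emph{neutral} if the sum of $\nu$ over it is $0$. A stable word is \emph{reduced} if no proper factor with at least two blocks is both neutral and stable. Prefixes are understood to be non-empty.

\begin{lem}\label{lem words}
\begin{enumerate}
\item Any $p$ disjoint blocks can be ordered into exactly $(p-1)!$ stable words.
\item Stability is preserved by merging consecutive blocks, and by replacing a block with a stable word which partitions it.
\item The prefixes of a neutral stable word have $\nu\ge0$. A neutral word whose proper prefixes have $\nu>0$ is stable.
\item If $w_1w_2$ and $w_2w_3$ are neutral and stable, with $w_1,w_2,w_3$ disjoint and non-empty, then so is $w_1w_2w_3$.
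\item If a reduced neutral word has a charged block, then its proper prefixes have $\nu>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Exactly one cyclic rotation of a word is stable, namely the one starting at the lowest vertex relative to the chord. Assertions (2) and (3) follow directly from the definitions and the choice of $\tilde\nu$.

(4) By stability, the slopes of $w_1$, $w_1w_2$, $w_2$, $w_2w_3$, $w_3$ decrease in this order. So $w_2$ is squeezed between two neutral words and is neutral. The path with the three steps $w_1,w_2,w_3$ is concave. Hence the chords of $w_1w_2$ and of $w_2w_3$ lie above the chord of the whole word.

(5) Cut the word at its neutral prefixes. The pieces are stable by (3). A piece containing a charged block has at least two blocks, so it is the whole word.
\end{proof}

At a vertex $v$ of a skeleton, the edges and legs pointing away from the root define disjoint blocks. Each of these is neutral or is a charged singleton. Call an ordering of them \emph{admissible} if it is stable when $v$ is neutral, and reduced when $v$ is not.

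\begin{lem}\label{lem bound}
The dimension of $Q(X_v)$ is at most the number of admissible words at $v$.
\end{lem}

\begin{proof}
For neutral $v$ this is Lemma~\ref{lem words}(1). In general, compare words on the same blocks by the signed area under their paths. This comparison is compatible with concatenation. To a stable word $w$ we attach a Lie monomial $b_w$ in its blocks such that
\begin{equation}\label{eq leading}
b_w=w+\text{words of smaller area}.
\end{equation}
If $w$ has several blocks, write $w=w_1w_2$ by cutting at the interior vertex nearest to the chord. Both factors are stable and $w_1$ has the greater slope, so $w_2w_1$ has smaller area than $w$. Hence $b_w=[b_{w_1},b_{w_2}]$ satisfies \eqref{eq leading}.

If $w$ is not reduced, we make another choice. Let $w'$ be a proper neutral stable factor with at least two blocks, and let $w''$ be obtained from $w$ by merging $w'$ into one block. Substituting $b_{w'}$ into $b_{w''}$ gives a monomial which satisfies \eqref{eq leading} and has a neutral internal edge.

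By \eqref{eq leading} and Lemma~\ref{lem words}(1), the chosen monomials form a basis of $\Lie(X_v)$. Only those indexed by reduced words can survive in $Q(X_v)$.
\end{proof}

\subsection{The dimension count}

\begin{proof}[Proof of Proposition~\textup{\ref{pro cut}}]
A trivalent tree defines a skeleton: contract its charged internal edges and the edges joining two neutral vertices. Replace each contracted piece with the image of its class under the chosen section. This changes the tree by trees with more neutral edges, and it keeps the neutral vertices. By descending induction on the number of neutral edges, the gluing map is onto and the second assertion holds.

It remains to show that the source has dimension at most $(|Y|-1)!$. Given a skeleton and an admissible word at each vertex, successive substitution yields a stable word $w$ whose blocks are the singletons of $Y$. By Lemmas~\ref{lem words}(1) and~\ref{lem bound}, it is enough to recover the data from $w$. By induction, we only need to recover the blocks at the vertex $v$ adjacent to the root.

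Suppose that $v$ is not neutral. If $w$ is neutral, then by Lemma~\ref{lem words}(5) the first and last blocks at $v$ are charged singletons. Using (3) as well, all proper prefixes of $w$ then have $\nu>0$. Whether $w$ is neutral or not, we claim that the neutral blocks at $v$ are the maximal proper neutral stable factors of $w$. Indeed, consider such a factor which is not contained in a block. By (4) we can enlarge it to a neutral stable factor made of the two or more blocks which it meets. The word at $v$ is reduced, so the enlarged factor is $w$ itself. Then $w$ is neutral and its extreme blocks are singletons, so the original factor was not proper. This proves the claim, and the other blocks are the remaining singletons.

Suppose that $v$ is neutral. Each block is then a neutral singleton or comes from a vertex which is not neutral. By the previous paragraph, the blocks are obtained by cutting $w$ at its neutral prefixes. This case occurs exactly when $w$ is neutral and has a proper neutral prefix, so $w$ also tells us which case we are in.
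\end{proof}

\section{The Beilinson cocycle and the Tate quotient}\label{sec cocycle}

\subsection{The cocycle}

Let $n=k+2\ge3$ and let $(\lambda,\mu)$ be a basis of $A$. The part of $\fg(H)$ of content $\{\lambda,-\lambda\}$ is isomorphic to the symmetric algebra of $H_\C$, through
\[
\langle\ad h_1\cdots\ad h_j(t_\lambda),t_{-\lambda}\rangle\longmapsto h_1\cdots h_j.
\]
Let $\alpha_\lambda\colon\fg(H)\to\Sym^kH_\C$ be the projection to the part with $j=k$. It vanishes on brackets, since a bracket has at least three charged legs. Pair $\Sym^kH$ with itself by $(h^k,h'^k)=\omega(h,h')^k$. Then
\[
B_{\lambda,\mu}(F,G)=(\alpha_\lambda F,\alpha_\mu G)-(\alpha_\lambda G,\alpha_\mu F)
\]
is an $\Sp(H)$-invariant $2$-cocycle of weight $n$ and depth $2$.

When $H$ is two-dimensional, with symplectic basis $x,y$, we write $\fg$ for $\fg(H)$. The \emph{Tate quotient} $\ft$ is the quotient of $\fg$ by the ideal generated by all non-trivial irreducible $\SL_2$-submodules. We denote the differential on cochains by $\delta=\delta_0+\delta_1$, according to the two brackets, with $(\delta\chi)(F,G)=\chi([F,G])$.

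\begin{thm}\label{thm descent}
If $N>2^{n-3}$, then $B_{\lambda,\mu}=\delta\chi+Z$ on $\fg$, where $\chi$ is an $\SL_2$-invariant linear form of weight $n$, and $Z$ is the pull-back of a cocycle on $\ft$. Both can be chosen to take rational values on trees labelled by $x$, $y$ and the $t_\nu$.
\end{thm}

\begin{example}
Let $n=3$. The trees with four legs $t_{\pm\lambda},t_{\pm\mu}$ span a plane, and only one of the three has a neutral edge. Any $\chi$ on this plane with the right value on that tree satisfies $\delta_1\chi=B_{\lambda,\mu}$. Then $Z=-\delta_0\chi$ pairs trees having three charged legs with trees having two. This is the shape of the cocycles of \cite{Bru20}, which pair a dilogarithm with a unit.
\end{example}

\subsection{The graph complex}

We now work over $\Q$, with the trees as spanning set, and we take $\dim H=2n$. Let $C^p$ be the space of $\Sp(H)$-invariant $p$-cochains on $\fg(H)$. Let $\cD\subset C^\bullet$ be the span of the products of two invariant cochains of positive degree. It is stable under $\delta_0$ and $\delta_1$.

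Say that a content has \emph{size at most $s$} if its elements can be written as $i_r\lambda+j_r\mu$ with integers satisfying
\begin{equation}\label{eq size}
\sum_ri_r=\sum_rj_r=0,\qquad\sum_r|i_r|\le2s,\qquad\sum_r|j_r|\le2s.
\end{equation}
A cochain has size at most $s$ if it is supported on such contents.

\begin{lem}\label{lem size}
If $\chi\in C^1$ has size at most $s$, then $\delta_0\chi$ has size at most $2s$.
\end{lem}

\begin{proof}
Suppose that $\chi$ is non-zero on a term of $[F,G]_0$. This term retains all charged legs of $F$ and of $G$, except for one leg of each. Represent its content as in \eqref{eq size}. Represent each of the two missing charges by minus the sum of the other representatives on the same tree. This at most doubles $\sum|i_r|$ and $\sum|j_r|$.
\end{proof}

\begin{lem}\label{lem graph}
Let $Z\in C^2$ have weight $n$ and be supported on one content of size at most $s<N$. If $\delta_1Z\in\cD$, then $Z-\delta_1\chi\in\cD$ for some $\chi\in C^1$ of the same weight and content.
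\end{lem}

\begin{proof}
By \eqref{eq size}, a sum of some of the $i_r$, or of some of the $j_r$, has absolute value less than $N$. So a set of legs is neutral for the charges in $A$ exactly when it is neutral for the real charges $i_r+j_r\sqrt2$. Hence Proposition~\ref{pro cut} applies to all trees under consideration. By averaging, we choose the sections compatibly with the bijections that preserve the charges in $A$. We count the one-edge tree $\langle t_\nu,t_{-\nu}\rangle$ as a skeleton with one vertex.

In these contents, $\fg(H)$ is therefore a direct sum over skeleta without neutral vertices. Each vertex $v$ is decorated by $Q(X_v)$ and each neutral leg by $H$, and we take coinvariants under automorphisms. The bracket $[\,,]_1$ joins two skeleta by a new edge and leaves the decorations of the vertices unchanged.

We now follow Kontsevich \cite{Kon93}; see \cite{CV03} for a detailed account. There are at most $2n$ neutral legs. By the two fundamental theorems of invariant theory, taking $\Sp(H)$-coinvariants replaces their labels by a perfect matching with oriented pairs, where reversing a pair changes the sign. Joining the matched legs turns $p$ skeleta into a graph $\mathsf G$ together with a spanning forest $\mathsf F$ having $p$ components. Loops and multiple edges are allowed in $\mathsf G$.

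Write $\det$ for the top exterior power of the space spanned by a finite set, and $\mathrm{or}(\mathsf e)$ for the orientation line of an edge. We regard $\mathsf F$ as a set of edges and let $\mathsf V$ be the set of vertices. The signs are recorded by the line
\[
\det\pi_0(\mathsf F)\otimes\bigotimes_{\mathsf e\notin\mathsf F}\mathrm{or}(\mathsf e)\ \cong\ \mathrm{or}(\mathsf G)\otimes\det\mathsf F,
\qquad\mathrm{or}(\mathsf G)=\det\mathsf V\otimes\bigotimes_{\mathsf e}\mathrm{or}(\mathsf e).
\]
The isomorphism comes from the exact sequence $0\to C_1(\mathsf F)\to C_0(\mathsf F)\to H_0(\mathsf F)\to0$. The boundary map of $[\,,]_1$ adds to $\mathsf F$ an edge $\mathsf e$ joining two of its components. On $\det\mathsf F$ this is exterior multiplication by $\mathsf e$, up to a sign depending only on $p$ and $|\mathsf V|$. Thus, in the given weight and content, the complex $(C^\bullet,\delta_1)$ is dual to
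\[
\bigoplus_{\mathsf G}\Bigl(\bigotimes_{v}Q(X_v)\otimes\mathrm{or}(\mathsf G)\otimes K(\mathsf G)\Bigr)_{\Aut\mathsf G},
\]
where $K(\mathsf G)=\bigoplus_{\mathsf F}\det\mathsf F$ is the reduced cochain complex of the simplicial complex of forests in $\mathsf G$.

Products of invariant cochains correspond to disjoint unions of graphs. So $C^\bullet/\cD$ is dual to the sum over the connected graphs. The forests of $\mathsf G$ are the independent sets of a matroid. They form a pure shellable complex, whose reduced cohomology is concentrated in the top degree \cite{Bjo92}. For connected $\mathsf G$ the top degree consists of the spanning trees, for which $p=1$. Hence $(C^\bullet/\cD,\delta_1)$ is exact at $p=2$.
\end{proof}

\subsection{The descent}

\begin{proof}[Proof of Theorem~\textup{\ref{thm descent}}]
Keep $\dim H=2n$ and work in $C^\bullet/\cD$. For $2\le m\le n$ we construct a cocycle $Z_m$ which is cohomologous to $B_{\lambda,\mu}$, has depth $m$, and has size at most $2^{m-2}$. Start with $Z_2=B_{\lambda,\mu}$, whose content is $\{\pm\lambda,\pm\mu\}$.

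Let $m<n$. Since $\delta_0Z_m$ and $\delta_1Z_m$ have different depths, both vanish. As $2^{m-2}\le2^{n-3}<N$, Lemma~\ref{lem graph} applies to each content of $Z_m$. It gives $Z_m=\delta_1\chi_{m+1}$, with $\chi_{m+1}$ of depth $m+1$ and of size at most $2^{m-2}$. Put
\[
Z_{m+1}=Z_m-\delta\chi_{m+1}=-\delta_0\chi_{m+1}.
\]
By Lemma~\ref{lem size} it has the required size.

The cochain $Z_n$ has depth equal to its weight, so it involves no neutral legs. It is then a sum of products of invariant linear forms, and it is zero in $C^\bullet/\cD$. With $\chi=\chi_3+\dots+\chi_n$, we conclude that $Z=B_{\lambda,\mu}-\delta\chi$ lies in $\cD$.

Now pull back along $\fg\to\fg(H)$. Then $Z$ is a sum of products of $\SL_2$-invariant linear forms. So the radical of $Z$ contains the sum $\mathfrak m$ of the non-trivial irreducible submodules of $\fg$. The radical of a $2$-cocycle is a subalgebra. The subalgebra generated by $\mathfrak m$ is an ideal, because $\fg=\fg^{\SL_2}\oplus\mathfrak m$ and $[\fg^{\SL_2},\mathfrak m]\subset\mathfrak m$. Hence $Z$ descends to $\ft$.
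\end{proof}

\section{The monodromy of the punctured elliptic curve}\label{sec monodromy}

From now on $H$ has basis $x,y$. A matrix $\gamma=(\begin{smallmatrix}a&b\\c&d\end{smallmatrix})$ in $\Gamma(N)$ acts on $\fL$ and on $\fg$ by $x\mapsto dx-by$ and $y\mapsto ay-cx$, fixing the $t_\lambda$. Put
\[
p_\lambda(s)=\frac1{(2\pi i)^2}\,\wp\Bigl(\lambda_1\tau+\lambda_2+\frac s{2\pi i};\tau\Bigr),
\]
and consider the $\fg$-valued form
\begin{equation}\label{eq Omega}
\Omega=\frac12\sum_{\lambda\ne0}\bigl\langle p_\lambda(\ad(x-\tau y))\,t_\lambda,t_{-\lambda}\bigr\rangle\,d\tau.
\end{equation}
The coefficient of $s^j$ in $p_\lambda$ is modular of weight $j+2$, so $\gamma^*\Omega=\gamma\cdot\Omega$. Let $I(\tau)\in\exp\fg$ be the solution of $dI=\Omega I$ with regularised value $1$. Put $\cR_m=(2\pi i)^{-m}\cZ_m$.

\begin{thm}\label{thm S}
There is an element $S_\infty\in\exp\fg$ with the following properties.
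\begin{enumerate}
\item The function $S(\tau)=I(\tau)S_\infty\overline{I(\tau)}{}^{\,-1}$ satisfies $S(\gamma\tau)=\gamma\cdot S(\tau)$ for all $\gamma\in\Gamma(N)$.
\item The component of weight $m$ of the image of $\log S_\infty$ in $\ft$ lies in $\ft_\Q\otimes\cR_m$.
\end{enumerate}
\end{thm}

The proof takes up this section.

\subsection{The Lax pair}

Let $\theta$ be the odd Jacobi theta function. With $v=\lambda_1\tau+\lambda_2+s/2\pi i$, consider the Kronecker function
\begin{equation}\label{eq phi}
\phi_\lambda(z,s)=\frac{e(\lambda_1z)}{2\pi i}\,\frac{\theta'(0)\theta(z+v)}{\theta(z)\theta(v)}
=\sum_{r\equiv\lambda_1\bmod1}\frac{e(rz)}{q^re(\lambda_2)e^s-1},
\end{equation}
where the series is valid for $0<\im z<\im\tau$; see \cite[Section~3]{Zag91}. Its residue at $z=0$ is $1/2\pi i$. It is multiplied by $e(\lambda_1)$ under $z\mapsto z+1$, and by $e(-\lambda_2)e^{-s}$ under $z\mapsto z+\tau$. Its derivative in $s$ is regular at $z=0$, with value $E_2/12-p_\lambda(s)$.

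For $\lambda=0$ the functions $\phi_0$ and $p_0$ have polar parts $1/s$ and $1/s^2$. A star will indicate that these are removed. Define
\[
U(z)=y+\sum_{\lambda\in A}\phi^*_\lambda(z,\ad x)\,t_\lambda,\qquad
V(z)=\sum_{\lambda\in A}\frac{\partial\phi^*_\lambda}{\partial s}(z,\ad x)\,t_\lambda.
\]
Let $\epsilon_1,\epsilon_2\in\hat A$ be the characters $e(\lambda_1)$ and $e(-\lambda_2)$. Put $\beta=e^{-x}\epsilon_2$ in the group $\exp\fL\rtimes\hat A$. Under $z\mapsto z+1$, both $U$ and $V$ are transformed by $\epsilon_1$. Using $t_0=[x,y]$, we find
\begin{equation}\label{eq quasi}
\begin{aligned}
U(z+\tau)&=\Ad\beta\,U(z),\\
V(z+\tau)&=\Ad\beta\,\bigl(V(z)-U(z)\bigr)+\frac{1-e^{-\ad x}}{\ad x}\,y.
\end{aligned}
\end{equation}
The residue of $U$ at $0$ is $t/2\pi i$, and
\[
V(0)=u+\frac{E_2}{12}\,t,\qquad\text{where}\quad u=-\sum_{\lambda\in A}p^*_\lambda(\ad x)\,t_\lambda.
\]

Modulo $[x,\fL]$ we have $[(\ad x)^jt_\lambda,t_{-\lambda}]\equiv[t_\lambda,(-\ad x)^jt_{-\lambda}]$. Since $p_{-\lambda}(s)=p_\lambda(-s)$, the neutral component of $[u,t]$ is congruent to its own negative. So it equals $[x,y']$ for a unique $y'\in[\fL,\fL]$. Let $D$ be the derivation with
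\[
Dx=-y,\qquad Dy=y',\qquad Dt_\lambda=[u,t]_\lambda\quad(\lambda\ne0).
\]
It preserves the charge and satisfies $Dt=[u,t]$.

\begin{lem}\label{lem flat}
The operators $\partial_z-U$ and $\partial_\tau+D-V$ commute.
\end{lem}

\begin{proof}
Their commutator is $\mathcal E=\partial_\tau U+DU-\partial_zV+[U,V]$. The last term of \eqref{eq quasi} is $D(\beta)\beta^{-1}$. So \eqref{eq quasi} says that the substitution $(z,\tau)\mapsto(z+\tau,\tau)$ acts on the pair of operators as the gauge transformation $\beta$. Hence $\mathcal E(z+\tau)=\Ad\beta\,\mathcal E(z)$, and also $\mathcal E(z+1)=\epsilon_1\mathcal E(z)$. At $z=0$ the function $\mathcal E$ has at most a simple pole, with residue $(Dt-[V(0),t])/2\pi i=0$. Thus $\mathcal E$ is entire.

Suppose that $\mathcal E\ne0$. Its component $\mathcal E'$ of lowest weight is bounded, hence constant, hence neutral. The neutral component of the next weight is entire and $1$-periodic, and it changes by the constant $-[x,\mathcal E']$ under $z\mapsto z+\tau$. This forces $[x,\mathcal E']=0$, so $\mathcal E'\in\C x$. But $\mathcal E$ lies in the ideal generated by $y$ and the $t_\lambda$, a contradiction.
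\end{proof}

\subsection{The single-valued function}

Put $\kappa=-2\pi i\eta(\tau)^2$, with Dedekind's function $\eta$. Let $\Psi_0$ be the solution of $\partial_z\Psi=U\Psi$ which is asymptotic to $(\kappa z)^{t/2\pi i}$ at $0$. Near a lattice point $\ell=m\tau+m'$, define a solution $\Psi_\ell$ by $\Psi_\ell(z+\ell)=\beta^m\epsilon_1^{m'}\Psi_0(z)$.

Let $\Pi$ be the fundamental group of the punctured curve $\C/(\Z\tau+\Z)\setminus\{0\}$, based near $0$. An element of $\Pi$ is a path from $0$ to some $\ell$, and it continues $\Psi_0$ to $\Psi_\ell$ times a constant. These constants define a homomorphism
\[
\rho_\tau\colon\Pi\to\exp\fL\rtimes\hat A.
\]
The loop around $0$ is sent to $e^t$.

By Lemma~\ref{lem flat}, $(\partial_\tau+D-V)\Psi_0$ is again a solution of $\partial_z\Psi=U\Psi$. Since $\partial_\tau\log\kappa=2\pi iE_2/12$, its behaviour at $z=0$ shows that it equals $-\Psi_0u$. By \eqref{eq quasi}, the same equation holds for each $\Psi_\ell$. Therefore
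\[
\partial_\tau\rho_\tau=-(D-\ad u)\rho_\tau.
\]
Let $D_0$ be the derivation $x\mapsto-y$ which kills the other generators. Put $K_\tau=\exp(\tau D_0)$ and $\rho'_\tau=K_\tau\rho_\tau$. Then
\begin{equation}\label{eq drho}
d\rho'_\tau=\hat\Omega\rho'_\tau,\qquad\hat\Omega=K_\tau(D_0-D+\ad u)K_\tau^{-1}\,d\tau.
\end{equation}
The form $\hat\Omega$ has values in $\fd$. By Proposition~\ref{pro bracket}, its image in $\fg$ is $\Omega$.

The kernel $\Pi'$ of $\Pi\to\hat A$ is the fundamental group of a torus with $N^2$ punctures, indexed by $\hat A$. Let $\gamma_1$ and $\gamma_2$ be the standard generators of $\Pi$, going from $0$ to $1$ and to $\tau$. Then $\Pi'$ is free on $\gamma_1^N$, $\gamma_2^N$ and suitable loops $c_\epsilon$ around the punctures $\epsilon\ne1$. Likewise $\fL$ is free on $y$, $x$ and the $\epsilon(t)$ with $\epsilon\ne1$. Define an endomorphism $C_\tau$ of $\fL$ by
\[
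y\mapsto\tfrac1N\log\rho'_\tau(\gamma_1^N),\qquad
x\mapsto\tfrac1N\log\rho'_\tau(\gamma_2^N),\qquad
\epsilon(t)\mapsto\log\rho'_\tau(c_\epsilon).
\]
In weight $\frac12$ we have $U=y$, so the logarithms of $\rho_\tau(\gamma_1^N)$ and $\rho_\tau(\gamma_2^N)$ begin with $Ny$ and $N(x+\tau y)$. Hence $C_\tau$ is the identity modulo terms of higher weight.

It follows that $\hat S(\tau)=C_\tau\bar C_\tau^{-1}$ is the unique automorphism of $\fL$ with $\hat S\circ\bar\rho'_\tau=\rho'_\tau$ on $\Pi'$. It fixes $t$. For every $\varpi\in\Pi$ it intertwines $\Ad\bar\rho'_\tau(\varpi)$ with $\Ad\rho'_\tau(\varpi)$, so it commutes with $\hat A$ up to inner automorphisms. Thus $\hat S(\tau)\in\exp\fd$, and we define $S(\tau)$ to be its image in $\exp\fg$.

Let $C_\infty$ be the regularised value of $C_\tau$. By \eqref{eq drho} we have $dC_\tau=\hat\Omega C_\tau$. Hence $C_\infty\bar C_\infty^{-1}$ also lies in $\exp\fd$, and its image $S_\infty$ satisfies $S=IS_\infty\bar I^{-1}$.

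\begin{proof}[Proof of Theorem~\textup{\ref{thm S}(1)}]
Let $\gamma\in\Gamma(N)$ and $j=c\tau+d$. Comparing multipliers and residues gives
\[
\phi_\lambda(z/j,s/j;\gamma\tau)=j\,e^{czs/j}\phi_\lambda(z,s;\tau).
\]
Let $J$ be the automorphism $x\mapsto x/j$, $y\mapsto jy+cx$ which fixes the $t_\lambda$. Then
\[
j^{-1}JU(z/j;\gamma\tau)=\Ad(e^{czx/j})\,U(z;\tau)+cx/j.
\]
The quotient $\kappa(\gamma\tau)/j\kappa(\tau)$ is a root of unity. Hence, for some $r\in\Q$,
\[
J\Psi_0(z/j;\gamma\tau)=e^{czx/j}\Psi_0(z;\tau)e^{rt}.
\]
The same relation holds between $\Psi_{\ell/j}$ and $\Psi_\ell$. Indeed, if $\ell=m\tau+m'$ and $\ell/j=m_1\gamma\tau+m_1'$, then $c\ell/j-m=-m_1/j$.

So $J\rho_{\gamma\tau}$ and $\rho_\tau$ differ only by an automorphism of $\Pi'$ and by conjugation by $e^{rt}$. Neither of these affects $\hat S$. Finally, $K_{\gamma\tau}J^{-1}K_\tau^{-1}$ sends $x$ to $dx-by$ and $y$ to $ay-cx$, so it is the real automorphism $\gamma$. Hence $\hat S(\gamma\tau)=\gamma\hat S(\tau)\gamma^{-1}$.
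\end{proof}

\subsection{The constant at the cusp}

\begin{proof}[Proof of Theorem~\textup{\ref{thm S}(2)}]
By \eqref{eq phi}, in the strip $|\im z|\le\frac12\im\tau$ we have $U=U_\infty+O(|q|^{1/2N})$ in each weight. In the coordinate $w=e(z/N)$,
\[
2\pi i\,U_\infty\,dz=NR\,\frac{dw}w+\sum_{j\bmod N}\epsilon_1^j(t)\,\frac{dw}{w-\zeta_N^j},
\]
where
\[
R=\frac{\ad x}{e^{\ad x}-1}\,y+\sum_{\lambda_1=0,\ \lambda_2\ne0}\frac1{e(\lambda_2)e^{\ad x}-1}\,t_\lambda\ \in\fL_\Q.
\]
Consider the solution of $\partial_z\Psi=U_\infty\Psi$ which is asymptotic to $(N(1-w))^{t/2\pi i}$ at $w=1$. It behaves like $e^{zR}T_0$ as $w\to0$, and like $e^{zR'}T_\infty$ as $w\to\infty$, for some constants $R'$, $T_0$ and $T_\infty$. Compare $\Psi_0$ with $\Psi_1$ and with $\Psi_\tau$ at $z=\tau/2$, and take regularised values. Since $K_\tau$ and $\kappa/(-2\pi i)$ contribute trivially, we obtain
\begin{equation}\label{eq rho infty}
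\rho_\infty(\gamma_1)=T_0^{-1}\epsilon_1^{-1}e^RT_0,\qquad
\rho_\infty(\gamma_2)=T_\infty^{-1}\beta^{-1}T_0.
\end{equation}

Give \emph{degree} $0$ to $x$, and degree $1$ to $y$ and the $t_\lambda$. The residues of $2\pi iU_\infty\,dz$ are rational and of degree $1$. By Theorem~\ref{thm cyclo}, together with the substitution $w\mapsto1/w$ for $T_\infty$, the coefficients of $T_0$ and $T_\infty$ in degree $m$ lie in $\cR_m$. By \eqref{eq rho infty}, the same holds for every element of $\rho_\infty(\Pi)$.

Consider the $\Q$-algebra of those continuous linear endomorphisms of $\fL$ which do not lower the weight or the degree, and whose part raising the degree by $m$ has matrix entries in $\cR_m$, with respect to $\fL_\Q$. The automorphism $C_\infty$ belongs to it. Indeed, it suffices to check this on the generators. For $x$ it is what we have just seen. The images of $y$ and of $\epsilon(t)$ are conjugates of the rational elements $R$ and $t$, of degree $1$, by $T_0^{-1}$ and by elements of $\rho_\infty(\Pi)$.

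This algebra is stable under complex conjugation, and under inverses and logarithms of unipotent elements. So it contains $\log(C_\infty\bar C_\infty^{-1})$. Hence the part of degree $m$ of $\log S_\infty$ has coefficients in $\cR_m$. A tree can survive in $\ft$ only if it has equally many legs $x$ and $y$, and then its degree equals its weight.
\end{proof}

\section{Regulators in terms of multiple Eisenstein values}\label{sec reg}

\subsection{The regulator form of a cocycle}

Let $Z$ be an $\SL_2$-invariant $2$-cocycle of weight $n$ on $\fg$. Let $\fg_Z=\fg\oplus\C$ be the central extension it defines, with $\C$ placed in weight $n$. We regard $\Omega$ and $\bar\Omega$ as forms with values in the first summand, and we lift $S$ to $\tilde S=\exp(\log S,0)$. Since $dS=\Omega S-S\bar\Omega$, the form
\begin{equation}\label{eq def r}
r(Z)=d\tilde S\,\tilde S^{-1}-\Omega+\Ad(\tilde S)\bar\Omega
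\end{equation}
has values in the central summand $\C$. It depends linearly on $Z$, and it is $\Gamma(N)$-invariant by Theorem~\ref{thm S}(1).

Let $\tilde I$ and $\tilde I'$ be the regularised solutions in $\exp\fg_Z$ of $d\tilde I=\Omega\tilde I$ and $d\tilde I'=\bar\Omega\tilde I'$, and put $\tilde S_\infty=\exp(\log S_\infty,0)$. Then
\begin{equation}\label{eq F}
\tilde S=e^{\varphi}\,\tilde I\,\tilde S_\infty\tilde I'^{-1}
\end{equation}
with a central function $\varphi$ on $\h$, and $r(Z)=d\varphi$. So $r(Z)$ is a closed $1$-form on $Y(N)$.

\begin{lem}\label{lem exact}
If $\chi$ is an invariant linear form of weight $n$, then $r(\delta\chi)$ is exact on $Y(N)$.
\end{lem}

\begin{proof}
The map $(F,c)\mapsto c-\chi(F)$ is a Lie algebra homomorphism $\fg_{\delta\chi}\to\C$. Applying it to \eqref{eq def r} gives
\[
r(\delta\chi)=-d\chi(\log S)+\chi(\Omega)-\chi(\bar\Omega).
\]
The components of weight $n$ of $\Omega$ and $\bar\Omega$ lie in copies of $\Sym^{2n-2}H$, on which $\chi$ vanishes. The function $\chi(\log S)$ is $\Gamma(N)$-invariant.
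\end{proof}

\subsection{Cocycles on the Tate quotient}

\begin{pro}\label{pro tate}
If $Z$ comes from a rational cocycle of weight $n$ on $\ft_\Q$, then the periods of $r(Z)$ lie in $\cR_n$.
\end{pro}

\begin{proof}
We may compute in the central extension $\ft_Z$, which is defined over $\Q$. The terms of \eqref{eq Omega} containing $x-\tau y$ vanish there. By \eqref{eq wp E}, what is left is
\[
\Omega=\frac1{2\pi i}\sum_{\bolda\ne0}e_\bolda\dlog g_\bolda,\qquad
e_\bolda=-\frac12\sum_{\lambda\ne0}e\bigl(N(\lambda_2a_1-\lambda_1a_2)\bigr)\langle t_\lambda,t_{-\lambda}\rangle.
\]
The $e_\bolda$ are rational and have weight $1$.

The elements of $\exp\ft_Z$ whose logarithm has its coefficients of weight $m$ in $\cR_m$, for all $m$, form a group $\mathcal G$. It is stable under complex conjugation, and it contains $\tilde S_\infty$ by Theorem~\ref{thm S}(2). For $\gamma\in\Gamma(N)$ we have $\tilde I(\gamma\tau)=\tilde I(\tau)I_\gamma$ with a constant $I_\gamma$. By Lemma~\ref{lem cusps}, applied to truncations of the enveloping algebra, $I_\gamma$ lies in $\mathcal G$.

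The group $\Gamma(N)$ acts trivially on $\ft_Z$, so $\tilde S(\gamma\tau)=\tilde S(\tau)$. Now \eqref{eq F} gives
\begin{equation}\label{eq period}
\exp\Bigl(-\int_\tau^{\gamma\tau}r(Z)\Bigr)=\tilde S_\infty^{-1}I_\gamma\tilde S_\infty\bar I_\gamma^{-1}\in\mathcal G.
\end{equation}
The period sits in the central summand, which has weight $n$. So it lies in $\cR_n$.
\end{proof}

\subsection{The Beilinson cocycle}

\begin{pro}\label{pro B}
We have $r(B_{\lambda,\mu})=-(n-1)(2\pi i)^{1-2n}\,\cB_{\lambda,\mu}$. The series \eqref{eq def cB} converges absolutely and locally uniformly.
\end{pro}

\begin{proof}
The cocycle $B=B_{\lambda,\mu}$ factors through the abelianisation of $\fg$, where $d\log S=\Omega-\bar\Omega$. So \eqref{eq def r} becomes
\[
r(B)=\tfrac12B(\log S,d\log S)+B(\log S,\bar\Omega)=\tfrac12B(\log S,\Omega+\bar\Omega).
\]
For a row vector $\ell$ put $\ell(\tau)=\ell_1\tau+\ell_2$ and $\psi_\ell(\tau)=(x-\tau y)^k\ell(\tau)^{-n}\,d\tau$. With $c_n=(-1)^n(n-1)(2\pi i)^{-n}$, we read off from \eqref{eq Omega} that
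\[
\alpha_\lambda(\Omega)=c_n\sum_{\ell\equiv\lambda}\psi_\ell(\tau),\qquad
\alpha_\lambda(\bar\Omega)=c_n\sum_{\ell\equiv\lambda}\psi_\ell(\bar\tau).
\]
The form $\psi_\ell$ has a single pole on $\mathbf P^1$, and so it has no residue. Its integral from $\bar\tau$ to $\tau$ is $O(|\ell|^{-n})$, locally uniformly in $\tau$. We claim that
\[
\alpha_\lambda(\log S)=c_n\sum_{\ell\equiv\lambda}\int_{\bar\tau}^\tau\psi_\ell.
\]
Both sides are $\Gamma(N)$-equivariant and have the same differential. Their difference is an invariant vector in $\Sym^kH_\C$, which is zero because $k\ge1$.

Since $n\ge3$, it follows that $r(B)$ is $c_n^2/2$ times an absolutely convergent sum over the matrices $M$ with rows $\ell\equiv\lambda$ and $\ell'\equiv\mu$. Their determinants are non-zero because $(\lambda,\mu)$ is a basis. With $v=M\tau$ and $v'=M\tau'$ we have
\[
\bigl(\psi_\ell(\tau),\psi_{\ell'}(\tau')\bigr)=(\det M)^{-n}\,(v-v')^k\,v^{-n}\,dv\,dv'.
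\]
Put $w=M\tau$ and $\Theta=(1-w/\bar w)^{n-1}$. Up to the factor $(\det M)^{-n}$, the term indexed by $M$ is the difference of two expressions. In the first we integrate over $v$ from $\bar w$ to $w$, and add the values at $v'=w$ and $v'=\bar w$. In the second the roles of $v$ and $v'$ are exchanged. The result is
\[
\frac1{n-1}\Bigl(-\Theta\frac{dw}w+\bar\Theta\frac{d\bar w}{\bar w}\Bigr)
-\frac1{n-1}\Bigl(\bar\Theta\frac{dw}w-\Theta\frac{d\bar w}{\bar w}\Bigr)
=-\frac{4\pi i}{n-1}\,\vartheta.
\]
Multiplying by $c_n^2/2$ gives the stated constant.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm periods}}]
Write $B_{\lambda,\mu}=\delta\chi+Z$ as in Theorem~\ref{thm descent}. By Lemma~\ref{lem exact}, the forms $r(B_{\lambda,\mu})$ and $r(Z)$ have the same periods. The cocycle $Z$ takes values in $\Q(\zeta_N)$ on $\ft_\Q$, so it is a $\Q(\zeta_N)$-linear combination of rational cocycles. The first assertion now follows from Propositions~\ref{pro tate} and~\ref{pro B}.

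For the second, apply the automorphisms $t_\nu\mapsto t_{c\nu}$ to the identity $B_{\lambda,\mu}=\delta\chi+Z$, and sum over $c$. The resulting cocycle on $\ft$ is invariant under these automorphisms, so it is rational on $\ft_\Q$.
\end{proof}

\begin{remark}\label{rem drop}
The same periods can be computed in the abelian quotient of $\fg$ spanned by the trees with two charged and $n-2$ neutral legs. There $\Omega$ involves only Eisenstein series of weight $n$. The equality in \eqref{eq period} still holds, with the first factor replaced by $(\gamma\cdot\tilde S_\infty)^{-1}$. Its non-central part determines $\log S_\infty$ in terms of single Eisenstein values, because $\Sym^{n-2}H$ has no invariants. Its central part then expresses the period through double Eisenstein values of weights $(n,n)$. Comparing the two computations lowers the length from $n$ to $2$.
\end{remark}

\section{Extracting the $L$-value}\label{sec L}

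\begin{proof}[Proof of Theorem~\textup{\ref{thm main}}]
By the modularity of elliptic curves it is enough to treat a newform $f=\sum a_mq^m$. By the theorems of Manin and Shimura \cite{Man72,Shi77}, there is a period $\Omega_f\in\C^\times$ such that the modular symbol
\[
\xi\{r,s\}=\frac1{\Omega_f}\Bigl(\int_r^sf(\tau)\,d\tau+(-1)^n\int_{-r}^{-s}f(\tau)\,d\tau\Bigr)\qquad(r,s\in\mathbf P^1(\Q))
\]
is non-zero and has values in $K_f$. It defines a class in $H^1_c(Y(N),K_f)$ \cite{AS86}. We represent this class by a closed form with compact support, again denoted by $\xi$. By Poincar\'e duality, $\int_{Y(N)}\xi\wedge\cB_{\lambda,\mu}$ is a $K_f$-linear combination of periods of $\cB_{\lambda,\mu}$.

We unfold this integral. The group $\Gamma(N)$ acts freely on the matrices $M$ by right multiplication. Use polar coordinates in $w=M\tau$. The integral of $\xi$ along each ray is $\xi\{M^{-1}0,M^{-1}\infty\}$, and the integral of $\vartheta$ over a half-circle is $1$. Therefore
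\[
\int_{Y(N)}\xi\wedge\cB_{\lambda,\mu}=\sum_{M\bmod\Gamma(N)}\frac{\xi\{M^{-1}0,M^{-1}\infty\}}{(\det M)^n}.
\]
Let $M'$ be the adjugate of the integer matrix $NM$. Its class $g$ modulo $N$ runs through $\GL_2(\Z/N\Z)$ as the basis $(\lambda,\mu)$ varies, and $(c\lambda,c\mu)$ corresponds to $cg$. By Theorem~\ref{thm periods},
\begin{equation}\label{eq Xi}
\Xi(g):=\sum_{\substack{M'\in\Gamma(N)\backslash M_2(\Z)\\M'\equiv g\bmod N}}\frac{\xi\{M'0,M'\infty\}}{(\det M')^n}\ \in\ (2\pi i)^{n-1}K_f(\zeta_N)\cdot\cZ_n.
\end{equation}
Moreover $\sum_c\Xi(cg)$ lies in $(2\pi i)^{n-1}K_f\cdot\cZ_n$.

The paths $\{h0,h\infty\}$ with $h\in\SL_2(\Z)$ generate all modular symbols. Choose $h$ with $\xi\{h0,h\infty\}\ne0$. For $m\ge1$ prime to $N$, the integer matrices of determinant $m$ congruent to $\diag(1,m)$, taken modulo $\Gamma(N)$, define the Hecke operator $T_m$. It multiplies $\xi$ by $a_m$. Matrices of determinant $-m$ are obtained by multiplying on the left by $\diag(1,-1)$. They give the same contribution to \eqref{eq Xi}, since $\xi\{-r,-s\}=(-1)^n\xi\{r,s\}$. Hence
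\begin{equation}\label{eq final}
\sum_{d\in(\Z/N\Z)^\times}\Xi\bigl(\diag(1,d)h\bigr)=2\,\xi\{h0,h\infty\}\sum_{(m,N)=1}\frac{a_m}{m^n}.
\end{equation}
The Euler factors at the primes dividing $N$ are non-zero elements of $K_f$ at $s=n$. So the right-hand side is $L(f,n)$ times a non-zero element of $K_f$. This proves the general assertion.

If $f$ has trivial character, then $\xi$ is invariant under $\Gamma_0(N)$. So $\Xi(\diag(c,cd)h)=\Xi(\diag(1,c^2d)h)$. The left-hand side of \eqref{eq final} is then a rational combination of the sums $\sum_c\Xi(cg)$, and we can replace $K_f(\zeta_N)$ by $K_f$.
\end{proof}

\section{Conclusion}

For a given $n$, the cocycle $Z$ of Theorem~\ref{thm descent} is found by finite linear algebra, and it involves only the charges $i\lambda+j\mu$ with $|i|,|j|\le2^{n-3}$. Formula \eqref{eq period} then turns it into an expression for the $L$-value. We have not found a closed formula for $Z$.

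\medskip
The bound on $N$ enters only in Lemma~\ref{lem graph}, where it lets us treat the charges as real numbers. Proposition~\ref{pro cut} is false for torsion charges: with four legs carrying the same charge of order $2$, all three trivalent trees have a neutral edge, yet they span only a plane. We therefore do not know whether a fixed level suffices for all $n$.

\medskip
Two other questions from \cite{BZ23} are not settled here. We do not prove that $L(E,n)$ is a combination of MEVs of each length strictly between $2$ and $n$, although the cocycles $Z_3,\dots,Z_{n-1}$ of Section~\ref{sec cocycle} are natural candidates for the intermediate regulators proposed there. Nor do we express $r(Z)$ through classical polylogarithms of modular units, as a direct comparison with Goncharov's regulator $r_n(2)$ would require.

\end{document}
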